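\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\rs}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Crystallographic packings and Kneser neighbours]
{Crystallographic sphere packings, Kneser neighbours, and the dimension bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogachev, Kolpakov and Kontorovich proved that superintegral crystallographic
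sphere packings are confined to dimensions at most $18$. Their argument rests on
Esselmann's theorem on reflective Lorentzian lattices. We give a short proof that
does not use this theorem or any other dimension bound. Its main step is to
construct, in every genus that can arise, a single Kneser $3$--neighbour whose
roots lie in a hyperplane. The construction does not depend on the determinant,
and needs no mass formula, table of lattices or machine computation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sphere packings}
Let $n\geqslant 2$, and regard $\SSS^n=\R^n\cup\{\infty\}$ as the boundary of the
hyperbolic space $\HH^{n+1}$. The following notions come from Kontorovich and
Nakamura \cite{KN}.

\begin{definition}
A \emph{packing} of $\SSS^n$ is an infinite family of round balls with disjoint
interiors and dense union. It is \emph{crystallographic} if its spheres accumulate
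exactly on the limit set of a discrete group generated by finitely many
reflections of $\HH^{n+1}$. This \emph{symmetry group}, together with the
reflections in the spheres of the packing, generates the \emph{supergroup}.
\end{definition}

\begin{definition}
A packing is \emph{superintegral} if, in suitable Euclidean coordinates, every
image of one of its spheres under the group generated by the reflections in its
spheres has integer \emph{bend} (reciprocal signed radius).
\end{definition}

\subsection{Outline and main theorems}
Our purpose is a simple proof of the main result of Bogachev, Kolpakov and
Kontorovich \cite[Theorem A]{BKK}.

\begin{maintheorem}\label{thm:A}
If $\SSS^n$ carries a superintegral crystallographic packing, then $n\leqslant 18$.
\end{maintheorem}

Such a packing gives a reflection group of finite covolume inside $\OO(L)$, for an
integral lattice $L$ of signature $(n+1,1)$. Vinberg \cite{Vin84} showed that this
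forces $n+1<30$. Esselmann \cite{E}, in a paper of some forty pages, sharpened the
conclusion to $n+1\leqslant 19$ or $n+1=21$. The proof in \cite{BKK} quotes
Esselmann's theorem, and removes the remaining case by passing to the stabilizer
of a sphere. The recent bounds for arbitrary Coxeter polyhedra \cite{GZ,Ko} are
not a substitute: by the example of Borcherds \cite{Bor} in $\HH^{21}$, no upper
bound of that kind can exclude $n=19$ or $n=20$.

Since one of $n$ and $n+1$ is even, the passage to a stabilizer shows that only
the following part of Esselmann's theorem is needed. We prove it directly.

\begin{maintheorem}\label{thm:B}
Let $L$ be an integral lattice of signature $(m,1)$, where $m\geqslant 20$ is even.
Then $\OO(L)$ contains no reflection group of finite covolume.
\end{maintheorem}

The proof has two parts. We write $x^2=(x,x)$ for the \emph{norm} of a vector, $U$
for the even unimodular hyperbolic plane, and $X(a)$ for the lattice $X$ with its
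form multiplied by $a$.

\begin{definition}\label{def:split}
An integral lattice $Y$ is \emph{strongly even} if $y^2$ lies in the ideal $2(y,Y)$
for every $y\in Y$. A positive definite integral lattice has \emph{split type} if it
is an orthogonal sum $E_8\perp S\perp T$ in which
\begin{itemize}
\item[\bf(1)] $S$ is strongly even, and the norms of the vectors of
$S\setminus 3S$ take all three values modulo $3$;
\item[\bf(2)] $T$ has odd rank at least $3$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:split}
For $L$ as in Theorem~\ref{thm:B} there are an integer $d\geqslant1$ and a lattice
$K_0$ of split type such that, for every $K$ in the genus of $K_0$, the group
$\OO(L)$ is conjugate in $\Isom(\HH^m)$ to a subgroup of $\OO(U(d)\perp K)$.
\end{lemma}

\begin{proposition}\label{prop:main}
The genus of any lattice of split type contains a lattice whose roots lie in a
hyperplane.
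\end{proposition}

The threshold in Theorem~\ref{thm:B} is thus explained by the count
$m+1\geqslant 2+8+8+3$ for the ranks of $U(d)$, $E_8$, $S$ and $T$.

The plan of searching a genus for a lattice with too few roots is due to Vinberg,
and it is also Esselmann's. Reduction to square--free lattices, partial duality
and orthogonal splitting are standard tools in this subject (see \cite{SW,E}).
Neighbours are due to Kneser \cite{Kn}, and the word ``visible'' is borrowed from
Chenevier \cite{Ch}. Our contribution is the uniform choice of neighbour in
Proposition~\ref{prop:main}. We do not reprove Esselmann's results for odd $m$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the facts that we quote.
Lemma~\ref{lem:split} and Proposition~\ref{prop:main} are proved in
\S\ref{sec:split} and \S\ref{sec:neighbour}, and the two theorems in
\S\ref{sec:theorems}. The final remark, \S\ref{sec:sharp}, is not needed for them.
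It recovers without a computer the existence of packings for $n=14,17,18$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and roots}
A \emph{lattice} is a free module of finite rank over $\Z$ or $\Z_p$ with a
nondegenerate symmetric bilinear form. The dual of $X$ is $X^*$, and
$X_p=X\otimes\Z_p$. If $L$ has signature $(m,1)$, then $\OO(L)$ denotes the group of
its isometries that preserve $\HH^m$. This is a discrete subgroup of $\Isom(\HH^m)$.

A \emph{root} of an integral lattice $X$ is a primitive vector $\alpha$ of positive
norm whose reflection preserves $X$. Equivalently, the \emph{coroot}
$\alpha^\vee=2\alpha/\alpha^2$ lies in $X^*$. The roots of a positive definite
lattice $X$ form a reduced root system, and $X$ is \emph{reflective} if they span
$X\otimes\Q$.

Being strongly even is a local property, and it passes to orthogonal sums. It holds
for $U(a)$, and for every even unimodular lattice. We use it in the following way.

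\begin{lemma}\label{lem:summand}
Let $Y$ and $Z$ be positive definite and integral, with $Y$ strongly even. Then each
root of $Y\perp Z$ lies in $Y$ or in $Z$.
\end{lemma}

\begin{proof}
Let $y$ be the $Y$--component of a root $\alpha$. Then
$2(y,Y)=2(\alpha,Y)\subset\alpha^2\Z$, so $y^2\in\alpha^2\Z$. As
$0\leqslant y^2\leqslant\alpha^2$, either $y=0$ or $y=\alpha$.
\end{proof}

\subsection{Quadratic forms}
Besides Jordan decompositions, Witt cancellation and the Hasse--Minkowski theorem,
we use these textbook facts \cite[\S\S 81, 92, 93, 102, 104]{OM}.
\begin{itemize}
\item[\bf(Q1)] For odd $p$, a unimodular $\Z_p$--lattice is determined by its rank
and determinant, and splits off $U$ if its rank is at least $3$.
\item[\bf(Q2)] A unimodular $\Z_2$--lattice of rank at least $5$ splits off $U$. A
nonzero even unimodular $\Z_2$--lattice has even rank and represents
$2\varepsilon$ for every unit $\varepsilon$.
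\item[\bf(Q3)] $E_8\otimes\Z_p\cong U^{\perp4}$ for every $p$. The completions of a
lattice in a rational quadratic space may be changed arbitrarily at finitely many
primes.
\item[\bf(Q4)] An indefinite lattice of rank at least $3$, each of whose completions
splits off a scaled copy of $U$, is the only class in its genus. (The local spinor
norms contain all units, so this is a case of Eichler's theorem.)
\end{itemize}

\subsection{The Structure Theorem and arithmeticity}
Call a facet of a Coxeter polyhedron \emph{isolated} if it is orthogonal to all the
facets it meets. The next statement translates packings into reflection groups.
Part (1) is the Structure Theorem of \cite{KN}, part (2) follows from the
Subarithmeticity Theorem of \cite{KK}, and part (3) is also from \cite{KK}. The
converse in (1) and part (3) are used only in \S\ref{sec:sharp}.

\begin{theorem}[\cite{KN,KK}]\label{thm:dictionary}\quad
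\begin{itemize}
\item[\bf(1)] The supergroup of a crystallographic packing of $\SSS^n$ is the
reflection group of a finite volume Coxeter polyhedron in $\HH^{n+1}$ with an
isolated facet. Conversely, given such a polyhedron and facet, the reflections in
the other facets move the sphere of this facet to a crystallographic packing with
that supergroup.
\item[\bf(2)] If the packing is superintegral, its supergroup is conjugate to a
subgroup of $\OO(L)$ for an integral lattice $L$ of signature $(n+1,1)$.
\item[\bf(3)] If the supergroup has finite index in $\OO(L)$ for an isotropic
integral lattice $L$, and the symmetry group is transitive on the spheres, then the
packing is superintegral.
\end{itemize}
\end{theorem}

\subsection{Vinberg's lemma}
We include a proof of the following well--known observation of Vinberg \cite{Vin72}.

\begin{lemma}\label{lem:cusp}
Let $K$ be positive definite and integral. If $\OO(U(d)\perp K)$ contains a
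reflection group $W$ of finite covolume, then $K$ is reflective.
\end{lemma}

\begin{proof}
Otherwise some nonzero $x\in 2K$ is orthogonal to all roots of $K$. Take a primitive
isotropic $u\in U(d)$. The parabolic isometry
\[
\tau(y)=y+(y,u)x-(y,x)u-\tfrac12x^2(y,u)u
\]
preserves $U(d)\perp K$, fixes $u$, and satisfies $\tau^k(x)=x-kx^2u$. Since $W$ has
finite index, it contains $\tau^k$ for some $k>0$. So $u$ is an ideal vertex of a
fundamental polyhedron of $W$, and its stabilizer in $W$ is generated by reflections
\cite{Vin85}. Each of these has a normal vector $\alpha+tu$ with $\alpha\in K$, and
induces the reflection in $\alpha$ on $u^\perp/\Z u\cong K$. Thus $\alpha$ is a
multiple of a root of $K$, and the reflection fixes $x$. But $\tau^k$ does not.
\end{proof}

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:split}}\label{sec:split}
Put $G=\OO(L)$. We are free to rescale the form, and to replace $L$ by any other
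$G$--invariant lattice in $L\otimes\Q$.

\smallskip
1. \emph{Square--free reduction.} The rank $m+1$ is odd, so after rescaling we may
assume that $\det L$ has odd $2$--adic valuation. This then holds for every lattice
spanning $L\otimes\Q$. Replace $L$ by a lattice that is maximal among the even
$G$--invariant ones, and put $A=L^*/L$. For a prime $p$, the lattice
$M=L+(pL^*\cap p^{-1}L)$ is integral and $G$--invariant. By maximality its even
sublattice is $L$. Hence $M/L=pA\cap A[p]$ has order at most $2$, and the vectors
of $M\setminus L$ have odd norm.

For odd $p$ it follows that the $p$--part of $A$ is killed by $p$. If this failed for
$p=2$, the $2$--part would be $\Z/2^k\oplus(\Z/2)^a$ with $k\geqslant2$. For
$x\in L^*$ of order $2^k$ in $A$, the vector $2^{k-1}x\in M\setminus L$ has odd norm
$2^{k-2}(2^kx,x)$, so $k=2$. The number $a+1$ is the dimension of the radical of an
alternating form on the odd--dimensional space $L/2L$, so it is odd. Then $\det L$
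has even valuation $a+2$, a contradiction. Therefore, for all $p$,
\[
L_p=L'\perp L''(p)\qquad\text{with $L'$ and $L''$ unimodular.}
\]

2. \emph{Nine planes.} An even $\Z_p$--lattice of this shape and of odd rank at least
$5$ splits off $U$ or $U(p)$. This follows from (Q1) if $p$ is odd, and from (Q2) if
$p=2$ and $L'=0$. Suppose that $p=2$ and $L'\neq0$. Then $L''$ has odd rank, so
$L''(2)$ contains a vector $z$ of norm $2\varepsilon$ with $\varepsilon$ a unit.
Choose $y\in L'$ of norm $-2\varepsilon$. The vector $y+z$ is isotropic and has
product $1$ with some vector of $L'$. As the lattice is even, these two vectors span
a copy of $U$.

The orthogonal complement of the plane has the same shape, so we may repeat the
argument. Since $m+1\geqslant21$, each $L_p$ splits off nine planes of the form $U$
or $U(p)$.

\smallskip
3. \emph{Duality.} Replace $L$ by $(L^*\cap p^{-1}L)(p)$. This lattice is again
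integral and $G$--invariant. The planes $U$ and $U(p)$ are interchanged at $p$, and
the planes at the other primes keep their isometry classes. After doing this for
finitely many $p$, at least five of the nine planes are $U$ at every prime. Hence
\[
L_p\cong U(d)\perp U^{\perp4}\perp S_p\perp T_p
\]
for a square--free $d$ independent of $p$. Here $S_p$ is a sum of four planes, at
least one of which is $U$, and $T_p$ is integral of odd rank $m-17\geqslant3$.

\smallskip
4. \emph{From local to global.} By (Q3) there is a lattice $S\subset E_8\otimes\Q$
with completions $S_p$. It is strongly even and $S_3$ splits off $U$, so it satisfies
Definition~\ref{def:split}(1). By the Hasse--Minkowski theorem,
$(U(d)\perp E_8\perp S)\otimes\Q$ embeds in $L\otimes\Q$. Its orthogonal complement is
positive definite, and has completions $T_p\otimes\Q_p$ by Witt cancellation. By (Q1)
and (Q3), this complement contains a lattice $T$ with completions $T_p$.

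Put $K_0=E_8\perp S\perp T$. For any $K$ in the genus of $K_0$, the lattice
$U(d)\perp K$ is in the genus of $L$, and so it is isometric to $L$ by (Q4). \qed

\subsection{Proof of Proposition~\ref{prop:main}}\label{sec:neighbour}
Throughout this subsection, lattices are positive definite and integral, and
congruences are modulo $3$.

\begin{definition}
Let $w\in X$. A root $\alpha$ of $X$ is \emph{visible from $w$} if
$(\alpha^\vee,w)\equiv0$. Let $V(w)\subset X\otimes\Q$ be the span of these roots.
The vector $w$ is \emph{thin} if $V(w)\neq X\otimes\Q$.
\end{definition}

A thin vector of a reflective lattice $X$ does not lie in $3X$. The first lemma uses
the summand $E_8$ to control the roots of a neighbour.

\begin{lemma}\label{lem:neighbour}
Let $w\in X$ satisfy $w^2\equiv1$, and suppose that $w+3X$ has no vector of norm $1$
or $4$. If $V(w)$ and the vectors of norm $10$ in $w+3X$ together do not span
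$X\otimes\Q$, then the genus of $K=E_8\perp X$ contains a non--reflective lattice.
\end{lemma}

\begin{proof}
Fix a primitive $h\in E_8$ of norm $8$, such as $(2,1,1,1,1,0,0,0)$. All norms in
$h+3E_8$ are even and congruent to $2$. If $h'=h-3z$ had norm $2$, then $z\neq0$ and
$3\sqrt2\leqslant|3z|\leqslant|h|+|h'|=3\sqrt2$. This would force $h=-2h'$, against
primitivity. Hence
\begin{equation}\label{eq:norms}
\text{the norms of the vectors in }\pm h+3E_8\text{ lie in }\{8,14,20,\dots\}.
\end{equation}
Choose $y\in E_8$ with $(h,y)=1$. As $(h+w)^2\equiv0$, there is an integer $t$ such
that $v=h+w+3ty$ has norm divisible by $9$. Form the neighbour
\[
K'=\{x\in K\mid(x,v)\equiv0\}+\Z\,\tfrac v3 .
\]
It is integral, and agrees with $K$ at all primes other than $3$. Over $\Z_3$ the
vectors $v,y$ span a unimodular summand of $K_3$. In $K'_3$ this summand is replaced
by the span of $v/3$ and $3y$, which has the same determinant. By (Q1), $K'$ is in the
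genus of $K$. Note that $K'\subset K+\Z\frac v3$ and $K'^*\subset K^*+\Z\frac v3$.

Let $\alpha$ be a root of $K'$, of norm $\nu$. It suffices to show that its
$X$--component lies in $V(w)$ or is proportional to a vector of norm $10$ in $w+3X$.

\smallskip
\emph{Suppose that $\alpha^\vee\in K^*$.} The $E_8$--component of
$2\alpha=\nu\alpha^\vee$ lies in $E_8$, which rules out $\alpha\in\pm\frac v3+K$. So
$\alpha=k\alpha_0$ with $\alpha_0$ primitive in $K$. Since
$\alpha_0^\vee=k\alpha^\vee$ and $v/3\in K'$, the vector $\alpha_0$ is a root of $K$
with $(\alpha_0^\vee,v)\equiv0$. By Lemma~\ref{lem:summand}, either $\alpha_0\in E_8$,
or $\alpha_0$ is a root of $X$ visible from $w$.

\smallskip
\emph{Suppose that $\alpha^\vee\notin K^*$.} The $E_8$--component $g$ of
$3\alpha^\vee$ lies in $\pm h+3E_8$. Thus $8\leqslant g^2\leqslant36/\nu$, and
$\nu\leqslant4$. The $E_8$--component of $3\alpha\in K$ is $g'=\nu g/2$. If $\nu=3$,
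then $g/2=g'-g$ lies in $E_8$, is congruent to $-g$, and has norm at most $3$. This
contradicts \eqref{eq:norms}. So $\nu\in\{1,2,4\}$ and $g'\notin3E_8$. Consequently
$3\alpha\in\pm v+3K$, that is,
\[
3\alpha=g'+x,\qquad g'\in\pm h+3E_8,\qquad x\in\pm w+3X,\qquad x^2=9\nu-g'^2 .
\]
For $\nu=1$ we get $x^2\leqslant9-8=1$. For $\nu=4$ we have $g'=2g$ and get
$x^2\leqslant36-32=4$. Both are excluded by hypothesis. For $\nu=2$,
\eqref{eq:norms} gives $x^2=10$ or $x^2=4$, and so $x^2=10$.
\end{proof}

The second lemma finds thin vectors. Here the parity of the rank is essential.

\begin{lemma}\label{lem:thin}
Let $T$ be reflective, of odd rank at least $3$. Then at least one of the following
holds:
\begin{itemize}
\item[\bf(a)] $T$ has a thin vector of norm divisible by $3$;
\item[\bf(b)] $T=Y_1\perp Y_2$, where $Y_2$ is strongly even, and each $Y_i$ is
reflective and has a thin vector of norm prime to $3$.
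\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi$ be the root system of $T$. Call a root \emph{short} if it has least norm in
its irreducible component. If $\beta$ is short, then $|(\alpha^\vee,\beta)|\leqslant2$
for every root $\alpha$. So if $y\in T$ is orthogonal to the component of $\beta$,
every root visible from $\beta+y$ is orthogonal to $\beta$, and $\beta+y$ is thin. In
particular $\beta$ is thin, and we may assume that all short roots have norm prime
to $3$.

Suppose that $\Phi$ is irreducible. Its rank being odd, its type is $\rs A_k$ with
$k\geqslant5$, or one of $\rs B_k,\rs C_k,\rs D_k$ with $k\geqslant3$ (where
$\rs D_3=\rs A_3$), or $\rs E_7$. In the usual coordinates, let $c$ be respectively
\[
e_1+e_2+e_3-e_4-e_5-e_6,\qquad 2(e_1+e_2+e_3),\qquad\text{twice the minuscule weight}.
\]
Then $c$ lies in the root lattice, its norm is $3$ or $6$ times the norm of a root, and
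$(\alpha^\vee,c)\in\{0,\pm1,\pm2,\pm4\}$ for all $\alpha\in\Phi$. So the roots visible
from $c$ are orthogonal to $c$, and (a) holds.

Suppose that $\Phi$ is reducible, and let $\beta$ be a short root in a component
$\Phi_1$ of least rank. Unless $\Phi\setminus\Phi_1$ is $\rs A_1$, $\rs A_2$ or
$\rs G_2$, it contains two orthogonal roots of norms prime to $3$. Some integer
combination $y$ of these has $y^2\equiv-\beta^2$, and $\beta+y$ gives (a).

As the rank is odd, only $\Phi=\rs A_1+\rs A_2$ and $\Phi=\rs A_1+\rs G_2$ remain. Let
$s$ be the reflection in the first component, and $\rho$ a rotation of order $3$ in the
Weyl group of the second. The orthogonal projection $\pi$ onto the line of $\rs A_1$
satisfies $2\pi=1-s$ and $3\pi=1+\rho+\rho^2$. So $\pi$ preserves $T$, and
$T=Y_1\perp Y_2$ with $Y_i$ of rank $i$. The lattice $Y_2$ is strongly even, because
$y^2=-2(y,\rho y)$ for $y\in Y_2$. A short root in each summand gives (b).
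\end{proof}

Now let $K=E_8\perp S\perp T$ have split type. If $T$ is not reflective, then neither
is $K$, by Lemma~\ref{lem:summand}. Otherwise apply Lemma~\ref{lem:thin}, and put
$Y_1=T$ in case (a). With $Y_0=S$, we have
\[
X:=S\perp T=Y_0\perp Y_1\ \text{ in case (a)},\qquad
X=Y_0\perp Y_1\perp Y_2\ \text{ in case (b)}.
\]
All the summands except possibly $Y_1$ are strongly even. For $i\geqslant1$, let
$w_i\in Y_i$ be the thin vector given by the lemma, and define $m_i\in\{2,4,6\}$ by
$m_i\equiv w_i^2$. Thus $m_1=6$ in case (a), and $m_1,m_2\in\{2,4\}$ in case (b). In both
cases
\[
m_0:=10-\sum_{i\geqslant1}m_i\in\{2,4,6\}.
\]
Choose $w_0\in S\setminus3S$ with $w_0^2\equiv m_0$, and put $w=\sum_i w_i$. Then
$w^2\equiv1$. By Lemma~\ref{lem:summand}, $V(w)$ is the direct sum of the spaces
$V(w_i)\subset Y_i\otimes\Q$. We check the hypotheses of Lemma~\ref{lem:neighbour}.

\smallskip
1. \emph{There is no vector of norm $1$ or $4$ in $w+3X$.} Let $x=\sum x_i\in w+3X$.
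Each $x_i$ is nonzero and has $x_i^2\equiv m_i$. In particular
$x^2\geqslant x_0^2\geqslant2$. If $x^2$ is even, then every $x_i^2$ is even, so
$x_i^2\geqslant m_i$ and $x^2\geqslant10$. We also see that $x^2=10$ forces $x_i^2=m_i$
for all $i$.

\smallskip
If $w+3X$ has no vector of norm $10$, we are done, since $w_1$ is thin. Assume therefore
that it contains such a vector $x$.

\smallskip
2. \emph{Every vector $x'$ of norm $10$ in $w+3X$ lies in $x+V(w)$.} Write
$x'_i=x_i-3\gamma$ with $\gamma\in Y_i$. Since $x_i$ and $x_i'$ both have norm $m_i$,
\[
9\gamma^2\leqslant4m_i\leqslant24\qquad\text{and}\qquad2(x_i,\gamma)=3\gamma^2 .
\]
So either $\gamma=0$, or $\gamma^2=2$ and $(x_i,\gamma)=3$. In the second case
$\gamma=\gamma^\vee$ is a root visible from $w$.

\smallskip
3. \emph{The space $V(w)$ has codimension at least $2$.} In case (b), both $w_1$ and
$w_2$ are thin. In case (a), $w_1$ is thin and $x_0^2=4$. The coroots of the even lattice
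$S$ have norm at most $2$, so $|(\alpha^\vee,x_0)|\leqslant\sqrt8<3$ for each root
$\alpha$ of $S$. The roots of $S$ visible from $w_0$ are therefore orthogonal to $x_0$,
and $w_0$ is thin too.

\smallskip
By steps 2 and 3, the proper subspace $V(w)+\Q x$ contains all vectors of norm $10$ in
$w+3X$. Lemma~\ref{lem:neighbour} completes the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:B} and~\ref{thm:A}}\label{sec:theorems}
Let $L$ be as in Theorem~\ref{thm:B}. By Lemma~\ref{lem:split} and
Proposition~\ref{prop:main}, $\OO(L)$ is conjugate to a subgroup of $\OO(U(d)\perp K)$
for a non--reflective $K$. By Lemma~\ref{lem:cusp}, it contains no reflection group of
finite covolume. This proves Theorem~\ref{thm:B}.

Suppose now that $\SSS^n$ has a superintegral crystallographic packing, with
$n\geqslant19$. Theorem~\ref{thm:dictionary} gives a finite volume Coxeter polyhedron
$P\subset\HH^{n+1}$ with an isolated facet $F$, whose reflection group lies in $\OO(L)$
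for an integral lattice $L$ of signature $(n+1,1)$. If $n$ is odd, this contradicts
Theorem~\ref{thm:B} with $m=n+1$.

If $n$ is even, then $n\geqslant20$, and we pass to $F$ as in \cite{BKK}. Let $e\in L$ be
the root normal to $F$. The reflections in the facets adjacent to $F$ fix $e$. Hence
they preserve the integral lattice $L\cap e^\perp$, which has signature $(n,1)$. On the
hyperplane $\HH^n$ containing $F$ they act as the reflections in the facets of $F$. The
dihedral angles of $F$ are dihedral angles of $P$, so $F$ is a Coxeter polyhedron. It has
finite volume, being the convex hull of finitely many ordinary and ideal vertices. This
contradicts Theorem~\ref{thm:B} with $m=n$, and proves Theorem~\ref{thm:A}. \qed

\subsection{A remark on sharpness}\label{sec:sharp}
Superintegral crystallographic packings exist for $2\leqslant n\leqslant13$ by
\cite{KN}, and also for $n=14,17,18$ by \cite[Theorem B]{BKK}. We recover the last three
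cases with the doubling device of \cite{A,BKK}, using a parity argument instead of
Coxeter diagrams. By Theorem~\ref{thm:dictionary}(1) and (3), it is enough to find a
finite volume Coxeter polyhedron with an isolated facet whose reflections preserve an
isotropic integral lattice.

For $k=1,2$, let $L=U\perp E_8\perp E_8\perp\Z^k$. This is the odd unimodular lattice of
signature $(17+k,1)$. Its roots have norm $1$ or $2$, and by Vinberg and Kaplinskaja
\cite{VK} the chambers of its reflection group have finite volume. The root
$e=(1,\dots,1)\in\Z^k$ satisfies $(x,e)\equiv x^2\pmod2$ for all $x\in L$. Let $P$ be a
chamber with a facet $F$ normal to $e$. A root $\alpha$ normal to an adjacent facet has
$(\alpha,e)^2<k\alpha^2$. By parity, either $(\alpha,e)=0$, or $k=2$ and $\alpha^2=1$. For
$k=1$ the facet $F$ is thus isolated, which gives $n=17$.

Let $k=2$. A mirror whose root has norm $1$ crosses other mirrors only at the angles
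$\pi/2$ and $\pi/4$. So doubling $P$ along a facet that meets $F$ at $\pi/4$ yields a
Coxeter polyhedron, again bounded by mirrors of $L$. It still has $F$ as a facet, and
one fewer of the angles along $F$ equals $\pi/4$. After finitely many doublings $F$ is
isolated, which gives $n=18$.

For $n=14$, keep $k=2$ and fix a root system $\rs D_4\subset E_8$. Start with a chamber
containing a generic point orthogonal to $\rs D_4$ and $e$. The only roots orthogonal to
this point are $\pm e$ and those of $\rs D_4$, so the doublings do not change the
polyhedron near it. The final polyhedron therefore has a $15$--dimensional face $Q$ of
type $\rs D_4$. By a theorem of Borcherds \cite[\S2]{A}, a face of a Coxeter polyhedron
whose diagram has no component $\rs A_j$ or $\rs D_5$ is itself a Coxeter polyhedron. The
facet $Q\cap F$ of $Q$ is isolated, because $e$ is orthogonal to $\rs D_4$ and to the
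roots of all facets adjacent to $F$. Each facet of $Q$ comes from an extension of
$\rs D_4$ to $\rs D_4+\rs A_1$ or $\rs D_5$. In both cases the larger Weyl group has an
element that preserves $\rs D_4^\perp$ and acts on it as the reflection in that facet.
Hence the reflections of $Q$ preserve the isotropic lattice $L\cap\rs D_4^\perp$, as
required.

\begin{thebibliography}{99}

\bibitem{A} D. Allcock, \emph{Infinitely many hyperbolic Coxeter groups through
dimension 19}, Geom. Topol. \textbf{10} (2006), 737--758.

\bibitem{BKK} N. Bogachev, A. Kolpakov and A. Kontorovich, \emph{Kleinian sphere
packings, reflection groups, and arithmeticity}, Math. Comp. \textbf{93} (2024),
505--521.

\bibitem{Bor} R. Borcherds, \emph{Automorphism groups of Lorentzian lattices},
J. Algebra \textbf{111} (1987), 133--153.

\bibitem{Ch} G. Chenevier, \emph{Unimodular hunting}, arXiv:2410.18788.

\bibitem{E} F. Esselmann, \emph{\"Uber die maximale Dimension von Lorentz-Gittern mit
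coendlicher Spiegelungsgruppe}, J. Number Theory \textbf{61} (1996), 103--144.

\bibitem{GZ} L. Guo and F. Zheng, \emph{Dimension bounds for finite-volume hyperbolic
Coxeter polytopes}, arXiv:2611.01795.

\bibitem{KK} M. Kapovich and A. Kontorovich, \emph{On superintegral Kleinian sphere
packings, bugs, and arithmetic groups}, J. Reine Angew. Math. \textbf{798} (2023),
105--142; arXiv:2104.13838.

\bibitem{Kn} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen},
Arch. Math. \textbf{8} (1957), 241--250.

\bibitem{Ko} A. Kolpakov, \emph{Linear programming certificates for dimension bounds of
hyperbolic Coxeter polytopes}, arXiv:2611.31913.

\bibitem{KN} A. Kontorovich and K. Nakamura, \emph{Geometry and arithmetic of
crystallographic sphere packings}, Proc. Natl. Acad. Sci. USA \textbf{116} (2019),
436--441.

\bibitem{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

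\bibitem{SW} R. Scharlau and C. Walhorn, \emph{Integral lattices and hyperbolic
reflection groups}, Ast\'erisque \textbf{209} (1992), 279--291.

\bibitem{Vin72} \`E. B. Vinberg, \emph{On groups of unit elements of certain quadratic
forms}, Math. USSR Sb. \textbf{16} (1972), 17--35.

\bibitem{Vin84} \`E. B. Vinberg, \emph{Absence of crystallographic groups of reflections
in Lobachevski\u{\i} spaces of large dimension}, Trudy Moskov. Mat. Obshch. \textbf{47}
(1984), 68--102.

\bibitem{Vin85} \`E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math.
Surveys \textbf{40} (1985), 31--75.

\bibitem{VK} \`E. B. Vinberg and I. M. Kaplinskaja, \emph{The groups $O_{18,1}(\Z)$ and
$O_{19,1}(\Z)$}, Soviet Math. Dokl. \textbf{19} (1978), 194--197.

\end{thebibliography}

\end{document}
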